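\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\cP{\mathcal{P}}
\def\U{\mathcal{U}}
\def\x{\mathbf{x}}
\def\one{\mathbf{o}}
\def\Re{\operatorname{Re}}

\begin{document}

\title{The Embedding Problem for Ranked Branching Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A random ranked sequence is infinitely ramified if, for every $n$, it is distributed as the $n$-th generation of a branching random walk. Under an exponential moment assumption, Bertoin and Mallein proved that it is then the value at time $1$ of a branching L\'evy process, and they left open whether this process is unique. We first remove the moment assumption. We then show that uniqueness fails: there is a continuum of binary branching L\'evy processes which have the same law at all integer times and different laws at every other time. Finally we find the threshold for finite populations. The process is unique as soon as the largest term $x_1$ satisfies $\int_1^\infty r^{-2}\log \Pr(x_1>r)\,dr=-\infty$, and this condition is sharp.
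\end{abstract}

\section{Introduction}

A system of particles that split, grow or die is often observed only through the ranked list of their sizes, and often at a single time. This paper asks what the law of such a snapshot says about the dynamics. We describe the results informally here and give precise statements in the following sections.

We record the logarithms of the sizes, so that a state is a sequence $x_1\ge x_2\ge\cdots$ tending to $-\infty$. Suppose that particles evolve independently, according to rules that are invariant under translation. Then, for every $n$, the state at time $1$ is the $n$-th generation of a branching random walk. A law with this property is called \textit{infinitely ramified}. The \textit{embedding problem} has two parts. Does every infinitely ramified law come from a process in continuous time with a Poissonian description? And is this process unique?

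When there is only one particle, infinitely ramified means infinitely divisible, and the L\'evy--Khintchine theorem answers both questions positively. When the particles do not move, one is led to the embedding of Galton--Watson processes, studied by Karlin and McGregor \cite{KM}.

Fragmentations form a third class of examples. Berestycki \cite{Ber} showed that every homogeneous ranked fragmentation can be built from a Poisson point process, by lifting it to one of the exchangeable partition-valued processes of Bertoin \cite{B01}. This method requires that the total mass cannot increase. Without that constraint the natural candidates are the \textit{branching L\'evy processes} of Bertoin and Mallein \cite{BM}. They include compensated fragmentations \cite{B16}, and they are the processes from which self-similar Markov trees are built \cite{BCR}.

The main theorem of \cite{BM} says that an infinitely ramified law is the law at time $1$ of a branching L\'evy process, provided that
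\begin{equation}\label{moment}
0<\E\sum_i e^{\theta x_i}<\infty\qquad\text{for some }\theta\ge0 .
\end{equation}
In the discussion following it, Bertoin and Mallein point out two respects in which it falls short of the classical theorem: it needs (\ref{moment}), and it says nothing about uniqueness, which they leave open. As far as we know, neither point has been settled since. We settle both.

In Section 3 we prove that \textit{every infinitely ramified law can be embedded}, with no moment assumption (Theorem \ref{existence}). In \cite{BM}, condition (\ref{moment}) provides a tagged particle, and with it the compactness of the set of roots. We have no tagged particle. Instead we cut ancestral lines into pieces and rearrange the pieces, which turns the mere absence of explosion into an estimate valid for all roots at once.

In Section 4 we prove that \textit{the embedding is not unique in general}, even for binary branching at a finite rate, and even under (\ref{moment}) (Theorem \ref{counter}). Here the analogy with infinite divisibility breaks down. We then show that for finite populations uniqueness is governed by the tail of the largest particle (Theorem \ref{unique}). For a concave function $\omega$, the bound $\Pr(x_1>r)=O(e^{-\omega(r)})$ guarantees uniqueness if and only if $\int^\infty\omega(r)r^{-2}dr=\infty$. Thus $\omega(r)=r/\log r$ is enough and $\omega(r)=r/\log^2r$ is not. For completeness we also check uniqueness for fragmentations.

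Two finite Markov chains can share a skeleton when their generators have eigenvalues that differ by a multiple of $2\pi i$; see Speakman \cite{Sp}. For L\'evy processes on the line this cannot happen. Our example rests on a second-order version of the phenomenon, which is a resonance in the sense of Poincar\'e's theory of normal forms. The threshold comes from classical theorems of Ingham \cite{In} and Beurling \cite{Ko} on gaps in Fourier transforms.

\section{Definitions and first properties}

\subsection{Infinitely ramified laws}

Let $\cP$ be the space of non-increasing sequences $\x=(x_1,x_2,\dots)$ in $[-\infty,\infty)$ that tend to $-\infty$, with the topology of coordinatewise convergence. The finite terms of $\x$ are its \textit{particles}, and $|\x|$ is their number. We write $\varnothing$ for the sequence with no particle and $\one$ for a single particle at $0$. The words ``above'' and ``below'' include equality. A family of laws on $\cP$ is tight if and only if $x_1^+$ is tight and, for each $y$, the number of particles above $-y$ is tight. The sets
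$$\U_R=\{\x: |x_1|<1/R,\ x_2<-R\},\qquad R\ge2,$$
form a basis of neighborhoods of $\one$.

We put $\x[f]=\prod_i f(x_i)$, the product being over the particles. The expectations of $\x[f]$, for continuous $f:\R\to[0,1]$ equal to $1$ on a left half-line, determine the law of a random countable family of points, as soon as they coincide with those of some law on $\cP$.

A branching random walk with step $Q$ starts from $\one$. In each generation, every particle is replaced by an independent sample of $Q$, translated by the position of that particle. We write $Q^k$ for the law of generation $k$. As in \cite{BM}, it is part of the definition that all generations lie in $\cP$ almost surely.

\begin{definition}
A law $P\neq\delta_\varnothing$ on $\cP$ is \textit{infinitely ramified} if for every $n\geq1$ there is a branching random walk whose step $Q_n$ satisfies $Q_n^n=P$.
\end{definition}

\subsection{Branching L\'evy processes}

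A \textit{triple} $(\sigma^2,b,\Lambda)$ consists of $\sigma^2\ge0$, $b\in\R$, and a measure $\Lambda$ on $\cP\setminus\{\one\}$ such that
$$\int(1\wedge x_1^2)\,\Lambda(d\x)<\infty,\qquad \Lambda(x_2>-R)<\infty\quad\text{for all }R.$$
Take a Poisson point process with intensity $dt\otimes\Lambda(d\x)$. The ancestor follows the L\'evy process with Gaussian coefficient $\sigma^2$ and drift $b$ whose jumps are the $x_1$, compensated when $|x_1|<1$. It is killed when $\x=\varnothing$. At each atom $(t,\x)$ it has children at the positions $x_2,x_3,\dots$, relative to its position just before time $t$. The children evolve independently in the same way, and so on. Let $Z(t)$ be the family of the positions of the individuals alive at time $t$.

\begin{definition}
We call $Z$ a \textit{branching L\'evy process} if $Z(t)\in\cP$ almost surely for every $t\geq 0$.
\end{definition}

These are the processes of \cite{BM}, without the integrability conditions that correspond to (\ref{moment}). The class is strictly larger. For instance, let individuals stay at rest and have children at relative position $-y$ at rate $e^{y^2}dy$, $y\ge1$. There is no explosion, and (\ref{moment}) fails for every $\theta$.

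The Poissonian construction gives the branching property at fixed times. So if $Z$ is a branching L\'evy process, $(Z(k/n))_{k\geq0}$ is a branching random walk and $Z(1)$ is infinitely ramified.

We shall use the following description. Fix $R\geq2$ and cut the trajectory of each individual at the atoms with $\x\notin\U_R$, which occur at a finite rate. We call the pieces \textit{segments}. A segment is made of three independent elements: a L\'evy process $\xi^R$, driven by the atoms in $\U_R$; an exponential lifetime of rate $\Lambda(\U_R^c)$; and a terminal configuration of law $\Lambda(\,\cdot\mid\U_R^c)$, each particle of which starts a new segment. The children born during a segment are at relative positions less than $-R$.

\section{Existence of the embedding}

\begin{theorem}\label{existence}
A law on $\cP$ is infinitely ramified if and only if it is the law at time $1$ of a branching L\'evy process.
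\end{theorem}

One implication has just been noted. For the other, fix an infinitely ramified law $P$ and roots $Q_n$. Let $(Z^n_k)_{k\ge0}$ be the branching random walk with step $Q_n$, let $M^n_k$ be the position of its highest particle, and put $r_k(y)=\Pr(M_k^n\ge y)$. Following the highest particle gives
\begin{equation}\label{super}
r_{k+j}(y+z)\ge r_k(y)\,r_j(z).
\end{equation}
The functions $r_n$ and $r_{2n}$ depend only on $P$.

We first show that $M_k^n$ stays near $0$ with a probability that is bounded below. From this we deduce that $Q_n$ differs from $\delta_\one$ at order $1/n$, which produces a triple. Finally we identify $P$ with the law at time $1$ of the corresponding process.

\subsection{A uniform estimate on the roots}

We need two elementary facts. First, for $j=1,2$ and $y\in\R$,
\begin{equation}\label{BC}
\sum_{x\in Z^n_n} r_{jn}(y-x)<\infty\quad\text{a.s.}
\end{equation}
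Indeed, given $Z^n_n$, the events that its particles have a descendant above $y$ in generation $(j+1)n$ are independent, and only finitely many of them occur. So (\ref{BC}) follows from the Borel--Cantelli lemma. The joint law of the terms of this sum does not depend on $n$.

Second, if the $V_i\ge0$ are independent with $\E[1\wedge V_i]\ge c$, and $w_i\ge0$, then
\begin{equation}\label{conc}
\E\Big[1\wedge\sum_i w_iV_i\Big]\ge c\,\Big(1\wedge\sum_i w_i\Big).
\end{equation}
To see this, decrease the $V_i$ and the $w_i$ so that $V_i\le1$ and $\sum w_i\le 1$, and use linearity.

\begin{lemma}\label{persist}
There are $c>0$ and $K<\infty$, depending only on $P$, such that
$$\Pr(|M^n_k|\le K)\ge c\qquad\text{for all } 0\le k\le n.$$
\end{lemma}

\begin{proof}
Choose $C$ such that $p=P(x_1\ge-C)>0$, and fix $n$. On the event $\{M^n_n\ge -C\}$, select a highest particle of generation $n$ and look at the position of its ancestor in generation $k$. Let $a(k)$ be a median of this position, conditionally on that event. In particular $a(0)=0$ and $r_k(a(k))\ge p/2$. We claim that there is $K_0$, depending only on $P$, such that
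\begin{equation}\label{additive}
|a(k_1)+a(k_2)+a(k_3)|\le K_0\quad\text{whenever } k_1+k_2+k_3=n .
\end{equation}
Call $A$ this sum. By (\ref{super}), $P(x_1\ge A)\ge(p/2)^3$, which bounds $A$ from above.

For the lower bound put
$$W_k=\sum_{x\in Z_k^n,\ x\le a(k)} r_{n-k}(-C-x).$$
Given generation $k$, the probability that some particle below $a(k)$ has a descendant above $-C$ in generation $n$ is at most $1\wedge W_k$. Hence $\E[1\wedge W_k]\ge p/2$.

Now divide the first $n$ generations into three blocks of lengths $k_1,k_2,k_3$. Consider the particles of generation $n$ whose ancestral line has displacements $y_i\le a(k_i)$ over the three blocks. Such a particle lies at $x=y_1+y_2+y_3\le A$. Since $\sum_i(n-k_i)=2n$, (\ref{super}) gives
$$r_{2n}(-3C-x)\ge\prod_{i=1}^3r_{n-k_i}(-C-y_i).$$
Sum over these particles. The right side becomes a threefold nested sum, whose layers are independent copies of $W_{k_1}$, $W_{k_2}$ and $W_{k_3}$. Two applications of (\ref{conc}) give
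$$\E\Big[1\wedge\sum_{x\in Z^n_n,\ x\le A}r_{2n}(-3C-x)\Big]\ge(p/2)^3 .$$
The left side depends only on $P$ and $A$, and by (\ref{BC}) it tends to $0$ as $A\to-\infty$. This proves (\ref{additive}).

Let $m=\max_{k\le n}|a(k)|$. For $k\le n/2$, (\ref{additive}) applied to $(k,k,n-2k)$ gives $|a(k)|\le (m+K_0)/2$. Applied to $(k,n-k,0)$, it then gives $|a(k)|\le (m+3K_0)/2$ for all $k\le n$. Therefore $m\le3K_0$, and $r_k(-3K_0)\ge p/2$ for all $k\le n$.

By (\ref{super}) again, $r_k(y)\,p/2\le P(x_1\ge y-3K_0)$. So $r_k(K)\le p/4$ for a large $K\geq 3K_0$ depending only on $P$, and we can take $c=p/4$.
\end{proof}

Explore the first $n$ generations of $Z^n$ from the root. For each particle encountered, decide from what has been seen so far whether to stop at it, to discard it, or to reveal its children. We call the set of particles at which we stop a \textit{line}. Given the exploration, the subtrees rooted at the members of a line are independent branching random walks.

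\begin{lemma}\label{lines}
The following hold uniformly in $n$ and in the choice of the line.
\begin{enumerate}
\item[(i)] The ranked sequence of the positions of the members is tight in $\cP$.
\item[(ii)] For each $y$, the probability that some member below $-L$ has a descendant above $-y$, in a generation at most $n$, tends to $0$ as $L\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a member $w$, at position $x_w$, \textit{good} if its highest descendant in generation $n$ has a position $x_w'$ with $|x'_w-x_w|\le K$. By Lemma \ref{persist}, the members are good independently, each with probability at least $c$. These descendants are distinct particles of $Z^n_n$, whose law is $P$. This gives (i).

Let $\rho(x)$ be the probability that a particle at $x$ has a descendant above $-y$ within $n$ generations. Applying Lemma \ref{persist} to the first such descendant gives $c\rho(x)\le r_n(-y-K-x)$. For a good member it follows that $c\rho(x_w)\le r_n(-y-2K-x'_w)$. By (\ref{conc}),
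$$c^2\,\E\Big[1\wedge\sum_{w:\,x_w\le-L}\rho(x_w)\Big]\le\E\Big[1\wedge\sum_{x\in Z_n^n,\ x\le K-L}r_n(-y-2K-x)\Big].$$
The expectation on the left bounds the probability in (ii). The right side depends only on $P$, $y$ and $L$, and tends to $0$ by (\ref{BC}).
\end{proof}

In particular the laws $Q_n^k$, $k\le n$, form a tight family.

\subsection{Small time behavior of the roots}

\begin{lemma}\label{cont}
If $k_n/n\to0$, then $Q_n^{k_n}\to\delta_\one$ weakly.
\end{lemma}

\begin{proof}
By tightness we may assume that $Q_n^{k_n}\to Q$. Then $Q_n^{jk_n}\to Q^j$ for each $j$, by induction. Indeed, for all but countably many $L$, the finitely many particles of generation $(j-1)k_n$ above $-L$ converge in law, together with their descendants $k_n$ generations later. By Lemma \ref{lines}(ii), the other particles have a uniformly small probability of contributing to a given right half-line when $L$ is large.

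Consequently the laws $Q^j$, $j\ge1$, form a tight family on $\cP$, and $Q^j(|x_1|\le K)\ge c$ for all $j$. Consider the branching random walk with step $Q$. Let $E$ be the event that infinitely many of its generations have a particle above $-K$. Then $\Pr(E)\ge c$.

Suppose that $Q(x_1>0)>0$, and fix $y$. The probability that a particle above $-K$ has a descendant above $y$ is bounded below. By L\'evy's zero--one law, a particle above $y$ appears almost surely on $E$. Hence $Q^j(x_1\ge y-K)\ge c^2/2$ for large $j$. As $y$ is arbitrary, this contradicts tightness. So no particle is higher than its parent.

Suppose next that $Q(x_1<0)>0$. With positive probability a particle then has all its children lower than itself by some fixed $\varepsilon>0$. Only finitely many particles of each generation are above $-K$, so with positive probability some generation has none. Thus a generation with at most $N$ particles above $-K$ has a probability, bounded below in terms of $N$, of eventually leaving no descendant there. By the zero--one law, the number of particles above $-K$ tends to infinity on $E$. This again contradicts tightness.

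Hence $x_1=0$ $Q$-a.s., and every particle has a child at its own position. If $Q(x_2>-\infty)>0$, the number of particles above some level would tend to infinity. So $Q=\delta_\one$.
\end{proof}

For $R\ge2$ set
$$q_n=Q_n(\U_R^c),\qquad m_n=\int_{\U_R}x_1\,dQ_n,\qquad v_n=\int_{\U_R}x_1^2\,dQ_n,$$
and $\ell_n=q_n+|m_n|+v_n$.

\begin{lemma}\label{rates}
For each $R\geq2$, the sequence $n\ell_n$ is bounded, and the restrictions of the measures $nQ_n$ to $\U_R^c$ are tight.
\end{lemma}

\begin{proof}
Starting from the root, follow the highest child at each step. The offspring configurations $\x^{(1)},\x^{(2)},\dots$ met along the way are independent with law $Q_n$. Put
$$S_k=\sum_{j\le k}x_1^{(j)}\mathbf 1_{\U_R}(\x^{(j)}),\qquad
\tau=\min\Big\{k:\ \x^{(k)}\notin\U_R\ \text{ or }\ |S_k|\ge\frac1{2R}\Big\}.$$
We have $|S_j|\le1/2$ for $j<\tau$, and $|S_\tau|\le1$. With $\tau'=\tau\wedge k$, Wald's identities give
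$$\Pr(\x^{(\tau')}\notin\U_R)=q_n\E\tau',\qquad \E S_{\tau'}=m_n\E\tau',\qquad |\E S_{\tau'}^2-v_n\E\tau'|\le|m_n|\E\tau' .$$
Therefore
\begin{equation}\label{wald}
\ell_n\,\E\tau\le4,\qquad \Pr(\tau\le k)\le4R^2k\,\ell_n .
\end{equation}

Suppose that $n\ell_n\to\infty$ along a subsequence. Then there is $k_n=o(n)$ with $\Pr(\tau\le k_n)\to1$. Consider the line made of all the children born at step $\tau\wedge k_n$, together with the children not followed at the earlier steps. Every particle of generation $k_n$ descends from one of its members. Let $\mathbf y$ be the ranked sequence of their positions.

On $\{\tau\le k_n\}$ we have $\mathbf y\notin\U_{2R}$. Indeed, the children left behind before step $\tau$ are below $-1$. If $\x^{(\tau)}\in\U_R$, or if $|x_1^{(\tau)}|\ge1/R$, it follows that $|y_1|\ge1/(2R)$. In the remaining case $x_2^{(\tau)}\ge-R$, and $y_2\ge-2R$.

By Lemma \ref{lines}, the members below $-L$ are unlikely to have descendants above $-4R$ when $L$ is large, and the number of the other members is tight. By Lemma \ref{cont}, the descendants in generation $k_n$ of each of the latter form, with probability tending to $1$, a configuration arbitrarily close to a single particle at the same position. Hence $\Pr(Z^n_{k_n}\notin\U_{4R})\to1$, contradicting Lemma \ref{cont}. So $n\ell_n$ is bounded.

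By (\ref{wald}), we now have $\E[\tau\wedge n]\ge c'n$ for some $c'>0$. For a Borel set $B\subset\U_R^c$,
$$c'\,nQ_n(B)\le Q_n(B)\,\E[\tau\wedge n]=\Pr(\tau\le n,\ \x^{(\tau)}\in B).$$
On $\{\tau\le n\}$, the children born at step $\tau$ form a line, whose positions are those of $\x^{(\tau)}$ translated by at most $1$. Tightness follows from Lemma \ref{lines}(i).
\end{proof}

\subsection{Construction of the process}

By Lemma \ref{rates} and a diagonal argument, we can pass to a subsequence along which the following holds. There is a measure $\Lambda$ on $\cP\setminus\{\one\}$, finite on each $\U_R^c$, such that $nQ_n\to\Lambda$ weakly on $\U_R^c$ for all $R$ outside a countable set. We consider only such values of $R$. Fix one of them, $R_0$. We may assume that the corresponding $nm_n$ and $nv_n$ converge, to $m$ and $v$ say. Put
$$\sigma^2=v-\int_{\U_{R_0}}x_1^2\,d\Lambda,\qquad b=m+\int_{\U_{R_0}^c}x_1\mathbf 1_{\{|x_1|<1\}}\,d\Lambda .$$
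By Fatou's lemma the first integral is at most $v$, so $(\sigma^2,b,\Lambda)$ is a triple. Let $Z$ be the particle system built from it.

For $L>0$, let $Z^{n,L}$ consist of the particles of $Z^n_n$ whose ancestral line stays in $(-L,L)$. Define $Z^L$ from $Z(1)$ in the same way, requiring that the supremum of the absolute value along the ancestral line be less than $L$. An ancestral line in $Z$ is made of finitely many c\`adl\`ag pieces, so $Z^L$ increases to $Z(1)$ as $L\to\infty$. Let $f:\R\to[0,1]$ be continuous and equal to $1$ on a left half-line.

\begin{lemma}\label{conv}
For almost every $L$, $\ \E\,Z^{n,L}[f]\to\E\,Z^L[f]$.
\end{lemma}

\begin{proof}
Fix $R\geq R_0$ and consider $L<R/2$. Cut the discrete ancestral lines into segments at the steps that are not in $\U_R$. At a step in $\U_R$ made from a point of $(-L,L)$, all the children but the highest fall outside this interval. So $Z^{n,L}$, like $Z^L$, is a function of a tree of independent segments.

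A discrete segment is made of three independent elements: a random walk with step law $Q_n(x_1\in\cdot\mid\U_R)$, a geometric lifetime with parameter $q_n$, and a terminal configuration with law $Q_n(\,\cdot\mid\U_R^c)$. Divide time by $n$. By the classical limit theorem for triangular arrays of independent identically distributed variables \cite[Chapters 15 and 16]{Ka}, the walk converges to $\xi^R$ in the Skorokhod topology. The lifetime and the terminal configuration also converge to their continuous counterparts. (If $\Lambda(\U_R^c)=0$, the lifetime tends to infinity and the terminal configuration plays no role.)

Label the segments by the Ulam tree, and use Skorokhod's representation to make these convergences almost sure for each label. Let $Z^{n,L,j}$ and $Z^{L,j}$ be the contributions of the first $j$ generations of segments. Only finitely many segments are involved. Almost surely, no limiting segment jumps or ends at time $1$. Hence $Z^{n,L,j}[f]\to Z^{L,j}[f]$, unless $L$ equals the supremum of the absolute value along one of countably many limiting ancestral lines. By Fubini's theorem, for almost every $L$,
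$$\E\,Z^{n,L,j}[f]\to\E\,Z^{L,j}[f]\quad\text{for all }j.$$

It remains to let $j\to\infty$ uniformly in $n$. Consider the discrete segments that start by generation $n$ and whose ancestral line has stayed in $(-L,L)$ until they start. Reveal them one at a time, parents first. By Lemma \ref{rates}, there are $c''>0$ and $K'$ such that each of them, given the previous ones, has probability at least $c''$ of lasting until generation $n$ and moving by at most $K'$. Distinct segments that do so give distinct particles of $Z_n^n$ above $-L-K'$. Since $Z^n_n$ has law $P$, the number of these segments is tight. Hence $\Pr(Z^{n,L}\ne Z^{n,L,j})\to0$ as $j\to\infty$, uniformly in $n$. As $Z^{L,j}$ increases to $Z^L$, the lemma follows.
\end{proof}

We can now complete the proof of Theorem \ref{existence}. Apply Lemma \ref{lines} to the line of the particles that are the first of their ancestry to leave $(-L,L)$. It shows that
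$$\sup_n\big|\E\,Z^n_n[f]-\E\,Z^{n,L}[f]\big|\longrightarrow0\qquad(L\to\infty).$$
Together with Lemma \ref{conv}, this gives $\E\,Z(1)[f]=\int\x[f]\,P(d\x)$. So $Z(1)$ has law $P$.

By the branching property, $Z(j)$ has law $P^j$, which is carried by $\cP$, for every integer $j$. Each particle alive at a time $t<j$ has, independently, a fixed positive probability of being alive and within a bounded distance at time $j$. So $Z(t)\in\cP$ almost surely, and $Z$ is a branching L\'evy process. \qed

\section{Uniqueness of the embedding}

We begin with finite populations. Let $\Lambda_*$ be the restriction of $\Lambda$ to $\{|\x|\ne1\}$, and suppose that $|Z(1)|<\infty$ almost surely. Then the total mass $\lambda$ of $\Lambda_*$ is finite and $\Lambda_*$ is carried by finite configurations. Otherwise the ancestor would have infinitely many children before time $1$ with positive probability, and infinitely many of them would survive.

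In this case each particle follows a L\'evy process $\xi$, with $\E e^{iu\xi_t}=e^{t\psi(u)}$, and is replaced by a configuration $\x$ at rate $\Lambda_*(d\x)$. The triple and the pair $(\psi,\Lambda_*)$ determine each other. Let $f$ be a complex function with $|f|\le1$, and put $w_t(x)=\E\,Z(t)[f(x+\cdot)]$. Conditioning on the first replacement gives
\begin{equation}\label{mild}
w_t=S_tf+\int_0^tS_{t-r}\,G(w_r)\,dr,
\end{equation}
where
$$S_tf(x)=e^{-\lambda t}\,\E f(x+\xi_t),\qquad G(w)(x)=\int\x[w(x+\cdot)]\,\Lambda_*(d\x).$$

\subsection{Different processes with the same law at integer times}

\begin{theorem}\label{counter}
Let $\omega:[0,\infty)\to[0,\infty)$ be concave and non-decreasing, with $\omega(0)=0$ and $\int_1^\infty\omega(r)r^{-2}dr<\infty$. There are branching L\'evy processes $Z^\eta$, $\eta\in[-1,1]$, in which particles split in two at a finite rate, such that:
\begin{enumerate}
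\item the law of $Z^\eta(t)$ does not depend on $\eta$ when $t$ is an integer;
\item these laws are pairwise distinct when $t$ is not an integer;
\item $\E\sum_i e^{\omega(|Z^\eta_i(1)|)}<\infty$. In particular (\ref{moment}) holds with $\theta=0$.
\end{enumerate}
\end{theorem}

We write $\hat h(u)=\int e^{iux}h(x)dx$. We need a continuous probability density $h$ such that
\begin{equation}\label{band}
\hat h\ge0,\qquad \hat h=0\text{ outside }[-1,1],\qquad \int e^{\omega(|x|)}h(x)\,dx<\infty .
\end{equation}
For $\omega=0$ one can take $h(x)=(1-\cos x)/(\pi x^2)$.

In general we use Ingham's theorem \cite{In}: if $\omega_1(r)/r$ decreases to $0$ and $\int_1^\infty\omega_1(r)r^{-2}dr<\infty$, there is a non-zero function $h_1=O(e^{-\omega_1(|x|)})$ whose Fourier transform is supported by $[-\frac12,\frac12]$. Apply this with $\omega_1(r)=\omega(r)+\log(1+r)$. Let $h$ be the convolution of $|h_1|^2$ with its reflection, normalized to have integral $1$. Since $\omega$ is subadditive, (\ref{band}) holds.

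The function $h_0=h/h(0)$ is of the form $\int\cos(vx)\mu(dv)$, for a symmetric probability measure $\mu$ on $[-1,1]$. For $\gamma>0$ let
$$\psi(u)=\int(\cos ux-1)\Big(\frac1{\gamma x^2}+\gamma\Big)h_0(x)\,dx+2i\int\frac{\sin ux}{x}\,h_0(x)\,dx .$$
This is the exponent of a L\'evy process with L\'evy measure
$$\Pi(dx)=\frac{(1+\gamma x)^2}{\gamma x^2}\,h_0(x)\,dx .$$

\begin{lemma}\label{affine}
If $\gamma$ is small enough, there are $a>0$ and $\lambda>0$ such that
$$\psi(u)-\lambda=-au+2\pi i\qquad\text{for all }u>1 .$$
\end{lemma}

\begin{proof}
Let $u>1$. From $\int(1-\cos wx)x^{-2}dx=\pi|w|$ we get
$$\int\frac{1-h_0(x)\cos ux}{x^2}\,dx=\pi\int|u+v|\,\mu(dv)=\pi u .$$
Moreover $\int h_0(x)\cos ux\,dx=0$, and
$$\int\frac{\sin ux}{x}h_0(x)\,dx=\frac12\int_{-u}^u\hat h_0(v)\,dv=\pi.$$
So the identity holds with
$$a=\frac\pi\gamma,\qquad \lambda=\frac1\gamma\int\frac{1-h_0(x)}{x^2}\,dx-\gamma\int h_0(x)\,dx ,$$
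and $\lambda>0$ for small $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
In $Z^\eta$, particles move with exponent $\psi$. At rate $\lambda$, a particle is replaced by two particles whose relative positions $(y,z)$ have density
$$h(y)\,h(z)\,\big(1+\eta\cos4(y+z)\big).$$
Since $\hat h(4)=0$, this is a probability density and both of its marginals are $h$.

The mean measure of $Z^\eta(1)$ is $e^{\lambda}$ times the law at time $1$ of a L\'evy process with L\'evy measure $\Pi(dx)+2\lambda h(x)dx$. The function $e^{\omega(|x|)}$ is submultiplicative, and a L\'evy process has a finite moment for such a function as soon as its L\'evy measure integrates it outside $[-1,1]$; see \cite[Theorem 25.3]{Sa}. So (\ref{band}) gives assertion 3.

Define
$$A_0w(x)=\int w(x+y)h(y)\,dy,\qquad A_4w(x)=\int w(x+y)e^{-4iy}h(y)\,dy .$$
For real $w$, the nonlinear term of (\ref{mild}) is
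$$G^\eta(w)=\lambda(A_0w)^2+\lambda\eta\,\Re\big[(A_4w)^2\big].$$
The operators $S_t$, $A_0$ and $A_4$ commute. They multiply $e^{iux}$ by $e^{t(\psi(u)-\lambda)}$, $\hat h(u)$ and $\hat h(u-4)$ respectively. So $A_0$ only retains the frequencies in $[-1,1]$, and $A_4$ those in $[3,5]$.

Let $f:\R\to[0,1]$ be continuous, with $1-f$ compactly supported, and let $w^\eta_t$ be the corresponding solution of (\ref{mild}). The function $F=A_4f$ is of the form $\int_3^5e^{iux}\varphi(u)du$ with $\varphi$ continuous, so it extends to an entire function. The frequencies of $G^0(w^0_r)$ lie in $[-2,2]$, hence $A_4G^0(w_r^0)=0$. Applying $A_4$ to (\ref{mild}) and using Lemma \ref{affine}, we get
$$A_4w^0_t=S_tF=e^{2\pi it}\,F(\cdot+iat).$$
The square of this function has its frequencies in $[6,10]$, where Lemma \ref{affine} applies again. Therefore
\begin{align*}
d_t:=\lambda\int_0^tS_{t-r}\big[(A_4w_r^0)^2\big]dr
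&=\lambda\,F(\cdot+iat)^2\int_0^te^{2\pi i(t-r)}e^{4\pi ir}\,dr\\
&=\frac{\lambda}{2\pi i}\,\big(e^{4\pi it}-e^{2\pi it}\big)\,F(\cdot+iat)^2 .
\end{align*}

The frequencies of $\Re d_t$ lie in $[-10,-6]\cup[6,10]$, so $A_0$ and $A_4$ both annihilate it. It follows that
$$G^\eta(w_t^0+\eta\Re d_t)=G^0(w^0_t)+\lambda\eta\,\Re\big[(A_4w^0_t)^2\big].$$
Thus $w^0_t+\eta\Re d_t$ solves (\ref{mild}) with the nonlinear term $G^\eta$. Bounded solutions of this equation are unique by Gronwall's lemma, and so
$$w^\eta_t=w^0_t+\eta\,\Re d_t .$$

If $t$ is an integer, then $d_t=0$ for every $f$, which proves assertion 1. If not, choose $f$ with $F\not\equiv0$. Then $d_t\not\equiv0$. As $d_t$ and its conjugate have disjoint frequencies, $\Re d_t\not\equiv0$. This proves assertion 2.
\end{proof}

\subsection{The threshold for finite populations}

The example needed $\hat h$ to vanish on an interval. We now show that uniqueness holds when the right tail is too light for this to be possible. There is no assumption on the left tail, or on the moments of the number of particles.

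\begin{theorem}\label{unique}
Let $P$ be an infinitely ramified law carried by finite configurations, such that
\begin{equation}\label{logint}
\int_1^\infty\frac{\log P(x_1>r)}{r^2}\,dr=-\infty .
\end{equation}
Then there is exactly one triple whose branching L\'evy process has law $P$ at time $1$.
\end{theorem}

Theorem \ref{counter} gives counterexamples with $P(x_1>r)=O(e^{-\omega(r)})$ for every concave $\omega$ with $\int_1^\infty\omega(r)r^{-2}dr<\infty$. In this sense (\ref{logint}) cannot be improved.

We use Beurling's gap theorem \cite[Chapter VII.A]{Ko}: if $\mu$ is a finite complex measure on $\R$ with
$$\int_1^\infty r^{-2}\log|\mu|([r,\infty))\,dr=-\infty,$$
and if the Fourier transform of $\mu$ vanishes on an interval, then $\mu=0$.

Existence is given by Theorem \ref{existence}. Let $Z$ and $\tilde Z$ both have law $P$ at time $1$. We put a tilde on the objects attached to $\tilde Z$, and write $\delta$ for the difference between corresponding objects. The plan is to expand (\ref{mild}) around constant functions smaller than $1$, where all derivatives exist.

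The generating function $s_t=\E\,s^{|Z(t)|}$ solves $\partial_ts_t=B(s_t)$ with $s_0=s$, where $B(s)=\int(s^{|\x|}-s)\,d\Lambda_*$. Let $q$ be the smallest fixed point in $[0,1]$ of the map $g:s\mapsto s_1$. It depends only on $P$, and it is the smallest zero of both $B$ and $\tilde B$. Put
$$\Sigma=\{q\}\ \text{ if }q<1,\qquad\Sigma=(0,1)\ \text{ if }q=1 .$$

\begin{lemma}\label{GW}
For $s\in\Sigma$ and $t\geq0$, we have $s_t=\tilde s_t\in\Sigma$.
\end{lemma}

\begin{proof}
This is clear if $q<1$. For $q=1$ it is the classical uniqueness of the embedding of a Galton--Watson process, and we recall the argument. The convex function $B$ is positive on $[0,1)$ and vanishes at $1$. So $B'(1)\le0$, and $\int|\x|\,d\Lambda_*<\infty$. Moreover $s_t\to1$ as $t\to\infty$, and
\begin{equation}\label{Bflow}
\frac{\partial s_t}{\partial s}=\frac{B(s_t)}{B(s)}=\exp\int_0^tB'(s_r)\,dr .
\end{equation}
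In particular $e^{B'(1)}=g'(1)$, so that $B'(1)=\tilde B'(1)$. As $s\to1$,
$$g(s)-s=\int_0^1B(s_r)\,dr\sim B(s)\int_0^1e^{rB'(1)}dr.$$
Hence $\tilde B/B\to1$ at $1$. By (\ref{Bflow}) this ratio is invariant under $g$, whose iterates tend to $1$. So $\tilde B=B$.
\end{proof}

For $s\in[0,1)$ and $u\in\R^n$ define
$$\chi_{s,u}(\x)=s^{|\x|-n}\sum_{j_1,\dots,j_n\text{ distinct}}e^{i(u_1x_{j_1}+\dots+u_nx_{j_n})},$$
which is zero if $|\x|<n$. This is the coefficient of $\varepsilon_1\cdots\varepsilon_n$ in $\x[f]$ when $f(x)=s+\sum_j\varepsilon_je^{iu_jx}$. It is a bounded function of $\x$. Put
$$\beta_n(s,u)=\int\chi_{s,u}\,d\Lambda_*,\qquad m_n(t,s,u)=\E\,\chi_{s,u}(Z(t)),$$
and $\kappa(s,v)=\psi(v)-\lambda+\beta_1(s,v)$. Note that $\kappa(s,0)=B'(s)$.

For $I\subset\{1,\dots,n\}$ write $u_I=(u_j)_{j\in I}$ and $\bar u_I=\sum_{j\in I}u_j$, and let $\bar u=u_1+\dots+u_n$. Both sides of (\ref{mild}) are analytic in $\varepsilon$ when $\sum|\varepsilon_j|<1-s$. Comparing coefficients gives
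\begin{equation}\label{m1}
m_1(t,s,v)=\exp\int_0^t\kappa(s_r,v)\,dr
\end{equation}
and, for $n\ge2$, $m_n(0,s,u)=0$ and
\begin{equation}\label{mn}
\partial_tm_n(t,s,u)=\kappa(s_t,\bar u)\,m_n(t,s,u)+\sum_{\pi}\beta_{|\pi|}\big(s_t,(\bar u_I)_{I\in\pi}\big)\prod_{I\in\pi}m_{|I|}(t,s,u_I).
\end{equation}
Here $\pi$ runs over the partitions of $\{1,\dots,n\}$ into $|\pi|\ge2$ blocks. The values $m_n(1,s,u)$ depend only on $P$.

\begin{lemma}\label{first}
For $s\in\Sigma$ and $v\in\R$, $\ \delta\kappa(s,v)=0$.
\end{lemma}

\begin{proof}
By (\ref{m1}), $\int_0^1\delta\kappa(s_r,v)dr$ belongs to $2\pi i\mathbb Z$. It is continuous in $v$ and real at $v=0$, so it vanishes. If $q<1$ we are done. If $q=1$, apply this with $s_t$ in place of $s$. The continuous function $r\mapsto\delta\kappa(s_r,v)$ then has integral zero on each interval $[t,t+1]$, so it is periodic with mean zero. It converges as $r\to\infty$, because $|\x|$ is integrable for $\Lambda_*$ and $\tilde\Lambda_*$. Hence it vanishes.
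\end{proof}

\begin{lemma}\label{higher}
For $n\ge2$, $s\in\Sigma$ and $u\in\R^n$, $\ \delta\beta_n(s,u)=0$.
\end{lemma}

\begin{proof}
We use induction on $n$. By Lemma \ref{first}, the induction hypothesis, (\ref{m1}) and (\ref{mn}), the functions $m_j$ with $j<n$ are the same for both processes on $\Sigma$. So in (\ref{mn}) the source terms differ only through the partition into singletons. Put
$$D(s,u)=\sum_{j=1}^n\kappa(s,u_j)-\kappa(s,\bar u),\qquad H(r)=\delta\beta_n(s_r,u)\,\exp\int_0^rD(s_\rho,u)\,d\rho .$$
Solving the linear equation for $\delta m_n$, we see that $\delta m_n(1,s,u)=0$ means
\begin{equation}\label{zero}
\int_0^1H(r)\,dr=0 .
\end{equation}
We first deduce that $\delta\beta_n(s,\cdot)$ vanishes on a non-empty open set.

If $q<1$, (\ref{zero}) reads $\delta\beta_n(q,u)\int_0^1e^{rD(q,u)}dr=0$. Since $D(q,0)$ is real, the integral is non-zero for $u$ near $0$.

Now let $q=1$. Using (\ref{zero}) with $s_t$ in place of $s$ shows that $H$ has integral zero on every interval $[t,t+1]$. So $H$ is periodic, and it suffices to find an open set of $u$ for which $H(r)\to0$ as $r\to\infty$. The function
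\begin{align*}
\Phi(s,v)&=\kappa(s,0)-\Re\kappa(s,v)\\
&=-\Re\psi(v)+\int s^{|\x|-1}\sum_j(1-\cos vx_j)\,\Lambda_*(d\x)
\end{align*}
is non-negative, non-decreasing in $s$, and continuous on $[0,1]\times\R$. By (\ref{Bflow}),
$$|H(r)|=|\delta\beta_n(s_r,u)|\Big(\frac{B(s_r)}{B(s)}\Big)^{n-1}\exp\int_0^r\Big(\Phi(s_\rho,\bar u)-\sum_j\Phi(s_\rho,u_j)\Big)d\rho .$$
We have $B(s_r)=O(1-s_r)$. Also, as $s\to1$,
$$(1-s)^{n-1}|\delta\beta_n(s,u)|\le\int(1-s)^{n-1}|\x|^ns^{|\x|-n}\,d(\Lambda_*+\tilde\Lambda_*)\longrightarrow0$$
by dominated convergence, the integrand being at most a constant times $|\x|$. So the product of the first two factors of $|H(r)|$ tends to $0$.

If $\Phi(1,\cdot)\equiv0$, then $\Phi\equiv0$ and $H(r)\to0$ for every $u$. Otherwise choose $v$ with $\Phi(1,v)>0$. The open set $\{u:\Phi(1,\bar u)<\sum_j\Phi(1,u_j)\}$ contains $(v,-v,0,\dots,0)$, and on this set the exponential factor tends to $0$ as well.

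It remains to pass from an open set to $\R^n$. There is a constant $C$ such that
\begin{equation}\label{tail}
(\Lambda_*+\tilde\Lambda_*)(x_1>r)\le C\,P(x_1>r-C)\qquad\text{for all }r.
\end{equation}
Indeed, if $\lambda>0$, the first replacement in $Z$ takes place before time $1$ and above $-C/2$ with positive probability, for $C$ large. Its configuration is independent of this event. The highest new particle then has a probability bounded below of lasting until time $1$ and losing at most $C/2$. The same applies to $\tilde Z$.

Now $\delta\beta_n(s,\cdot)$ is the Fourier transform of a finite signed measure on $\R^n$. The total variation of this measure on the set where a given coordinate exceeds $r$ is at most a constant times the left side of (\ref{tail}). By (\ref{logint}), Beurling's theorem applies in each variable when the others are fixed. We start from a box on which $\delta\beta_n(s,\cdot)$ vanishes and extend it one variable at a time, which gives $\delta\beta_n(s,\cdot)\equiv0$.
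\end{proof}

We now collect these results to prove Theorem \ref{unique}. Fix $s\in\Sigma$. The functional $J(f)=\int\x[f]\,d(\Lambda_*-\tilde\Lambda_*)$ is analytic on the open unit ball of the bounded Borel functions. Its $n$-th derivative at the constant function $s$ is the signed measure with Fourier transform $\delta\beta_n(s,\cdot)$. By Lemma \ref{higher}, all the derivatives of order at least $2$ vanish, so $J$ is affine.

Comparing powers of $z$ in $J(zf)$ shows that $\Lambda_*=\tilde\Lambda_*$ on $\{|\x|\ge2\}$. Hence $\delta\beta_1=0$, and Lemma \ref{first} gives $\psi-\lambda=\tilde\psi-\tilde\lambda$. Taking $v=0$ gives $\lambda=\tilde\lambda$, so the masses at $\varnothing$ agree too, and $\psi=\tilde\psi$. The two triples are equal. \qed

\subsection{Fragmentations}

The populations of a fragmentation may be infinite, but all moments are available. The classical method of moments then applies, with real exponents, for which there is no resonance. We record the result because it covers the homogeneous fragmentations of \cite{Ber} ($\theta=1$) and the compensated fragmentations of \cite{B16} ($\theta=2$). For binary growth-fragmentations, Shi \cite{Sh} showed that the first moments already identify the process within that class.

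\begin{proposition}\label{frag}
Suppose that, for some $\theta>0$, $\sum_ie^{\theta x_i}$ is $\Lambda$-essentially bounded and $\int\sum_{i\ge2}e^{\theta x_i}d\Lambda<\infty$. Then no other triple gives the same law at time $1$.
\end{proposition}

\begin{proof}
For $p=(p_1,\dots,p_n)\in[\theta,\infty)^n$ let $\chi_p(\x)=\sum e^{p_1x_{j_1}+\dots+p_nx_{j_n}}$, the sum being over distinct indices. Put $m_n(t,p)=\E\chi_p(Z(t))$ and, for $n\ge2$, $\beta_n(p)=\int\chi_p\,d\Lambda$. For any triple, the many-to-one formula (see \cite{BM}, and use truncation and monotone convergence) gives $m_1(t,p)=e^{t\kappa(p)}$, where
$$\kappa(p)=\frac{\sigma^2}2p^2+bp+\int\Big(\sum_je^{px_j}-1-px_1\mathbf 1_{\{|x_1|<1\}}\Big)d\Lambda\in(-\infty,\infty].$$
Decompose an $n$-tuple of distinct particles at the first time when their ancestral lines separate. The compensation formula gives, in $[0,\infty]$,
$$m_n(t,p)=\int_0^te^{(t-r)\kappa(\bar p)}\sum_{|\pi|\geq2}\beta_{|\pi|}\big((\bar p_I)_{I\in\pi}\big)\prod_{I\in\pi}m_{|I|}(r,p_I)\,dr .$$
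For the given triple all these quantities are finite. At $t=1$, the coefficient of $\beta_n(p)$ is positive and depends only on $\kappa$. By induction, any other triple with the same law at time $1$ has the same $\kappa$ on $[\theta,\infty)$ and the same $\beta_n$.

Consider the finite measures $\chi_{(\theta,\theta)}\Lambda$ and $\chi_{(\theta,\theta)}\tilde\Lambda$. Their mixed moments in the variables $\sum_je^{k\theta x_j}$, $k\ge1$, are sums of values of the $\beta_n$, so they agree. These variables separate the points of $\cP$ at which they are finite, and they are bounded for the first measure. Hence the two measures are equal, that is, $\Lambda=\tilde\Lambda$ on $\{x_2>-\infty\}$. Subtracting the contribution of this set from $\kappa$ leaves the Laplace exponent of a possibly killed L\'evy process, which determines the rest of the triple.
\end{proof}

\begin{remark}
The proof of Theorem \ref{existence} uses roots of infinitely many orders only. So a law that has roots of order $2^j$ for every $j$, for instance, has roots of all orders.
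\end{remark}

\begin{remark}
The processes of Theorem \ref{counter} have the same motion, the same branching rate, and the same mean measure at every time. By the branching property, the sequences $(Z^\eta(j))_{j\geq0}$ also have the same law. No statistic of the ranked configurations at integer times can detect the dependence between the displacements of two siblings.
\end{remark}

\begin{remark}
For infinite populations, we have proved uniqueness only under the hypotheses of Proposition \ref{frag}. The proof of Theorem \ref{unique} does not extend, because $\x[f]=0$ when $\x$ is infinite and $f$ is a constant in $[0,1)$. We do not know whether (\ref{moment}) with some $\theta>0$ always implies uniqueness. By Theorem \ref{unique}, it does when the population is finite.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ber} J. Berestycki. Ranked fragmentations. \textit{ESAIM Probab. Stat.} 6 (2002), 157--175.

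\bibitem{B01} J. Bertoin. Homogeneous fragmentation processes. \textit{Probab. Theory Related Fields} 121 (2001), 301--318.

\bibitem{B16} J. Bertoin. Compensated fragmentation processes and limits of dilated fragmentations. \textit{Ann. Probab.} 44 (2016), 1254--1284.

\bibitem{BCR} J. Bertoin, N. Curien and A. Riera. Self-similar Markov trees and scaling limits. arXiv:2407.07888.

\bibitem{BM} J. Bertoin and B. Mallein. Infinitely ramified point measures and branching L\'evy processes. \textit{Ann. Probab.} 47 (2019), 1619--1652.

\bibitem{In} A. E. Ingham. A note on Fourier transforms. \textit{J. London Math. Soc.} 9 (1934), 29--32.

\bibitem{Ka} O. Kallenberg. \textit{Foundations of Modern Probability}, 2nd edition. Springer, 2002.

\bibitem{KM} S. Karlin and J. McGregor. Embeddability of discrete time simple branching processes into continuous time branching processes. \textit{Trans. Amer. Math. Soc.} 132 (1968), 115--136.

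\bibitem{Ko} P. Koosis. \textit{The Logarithmic Integral I}. Cambridge University Press, 1988.

\bibitem{Sa} K. Sato. \textit{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.

\bibitem{Sh} Q. Shi. Growth-fragmentation processes and bifurcators. \textit{Electron. J. Probab.} 22 (2017), no. 15.

\bibitem{Sp} J. M. O. Speakman. Two Markov chains with a common skeleton. \textit{Z. Wahrscheinlichkeitstheorie verw. Gebiete} 7 (1967), 224.

\end{thebibliography}

\end{document}
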